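\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmc}{Theorem C}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ts}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Straightening for the quantum PBW filtration]{A straightening law for the PBW-type filtration on quantum groups of type $A_n$}
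\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fang, Fourier and Reineke, a suitable $\NN$-filtration degenerates every simple finite-dimensional $U_q(\mathfrak{sl}_{n+1})$-module of type 1 to the quotient of a $q$-commutative polynomial algebra by an explicit monomial ideal. We give a short proof which treats the quantum group and the enveloping algebra at once. The braiding with the vector representation provides a relation for each violated Dyck path inequality, and the leading term of this relation is found by sorting a sequence of integers. The proof uses neither the basis theorem of Feigin, Fourier and Littelmann nor Minkowski sums, Hall algebras or specialization.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{The PBW-type filtration}
Let $\mathfrak{sl}_{n+1}=\n^+\oplus\mathfrak{h}\oplus\n^-$, and let $V(\lambda)$ be the simple module with dominant integral highest weight $\lambda$ and highest weight vector $v_\lambda$. Feigin, Fourier and Littelmann \cite{FFL1} constructed a monomial basis of $V(\lambda)$, indexed by the set $S(\lambda)$ of lattice points in a polytope defined by Dyck paths. This basis is compatible with the PBW filtration, but the ideal defining the graded module need not be monomial.

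Fang, Fourier and Reineke \cite{FFR} gave the root vector attached to $\alpha_i+\cdots+\alpha_j$ the degree
\[
(j-i+1)(n-j+1).
\]
These degrees define filtrations $\ff$ of $U(\n^-)$ and of $U_q(\n^-)$. The graded algebras are the polynomial algebra $S(\n^-)$ and a $q$-commutative polynomial algebra $S_q(\n^-)$. The module $V(\lambda)$ and its quantum analogue $V_q(\lambda)$ thus degenerate to cyclic modules
\[
V^\ff(\lambda)=S(\n^-)/I^\ff(\lambda),\qquad V_q^\ff(\lambda)=S_q(\n^-)/I_q^\ff(\lambda).
\]
The main theorem of \cite{FFR} has a classical and a quantum form, whose lettering we keep.

\begin{thma}
The vectors $f^\bs v_\lambda$, $\bs\in S(\lambda)$, give a basis of $V^\ff(\lambda)$, and the ideal $I^\ff(\lambda)$ is monomial.
\end{thma}

\begin{thmc}
The vectors $F^\bs v_\lambda$, $\bs\in S(\lambda)$, give a basis of $V_q^\ff(\lambda)$, and the ideal $I_q^\ff(\lambda)$ is monomial.
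\end{thmc}

We prove both, together with the description of the graded algebras, by a single argument. Theorem B of \cite{FFR} is a separate result, a classification of degree functions, which we neither use nor reprove.

\subsection*{Earlier proofs}
In \cite{FFR}, Theorem A is proved for fundamental weights and then propagated along the embeddings $V(\lambda+\mu)\subset V(\lambda)\ts V(\mu)$. This relies on three results of \cite{FFL1,FFL2}: the equality $\#S(\lambda)=\dim V(\lambda)$, the Minkowski property $S(\lambda+\mu)=S(\lambda)+S(\mu)$, and a linear independence statement in tensor products. The later treatments of such bases in \cite{BFF} and \cite{Mak} also pass through fundamental modules, Minkowski sums and tensor products. The other known method is the straightening law of \cite[Section 2]{FFL1}, which is also the basis of \cite{FvE,AE}. It applies differential operators to a power of a root vector, and finds the leading term for a lexicographic order by an induction with five cases.

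All these arguments take place at $q=1$. The only proof of Theorem C known to us is the original one, which obtains the filtration from a Hall algebra and then specializes to Theorem A. We comment on that step in Section~\ref{ss:remarks}.

\subsection*{Relations arising from the braiding}
We move $V_q(\lambda)$ past $m$ copies of the vector representation, using each time a linear combination of the two braidings. If $m>\lambda_1-\lambda_{n+1}$, the resulting module map kills the tensor product of a lowest and a highest weight vector, for weight reasons. Since its kernel is a submodule, this yields relations that look like permanents. The diagonal term of such a permanent is a monomial supported on a Dyck path, and it has larger degree than all other monomials by the rearrangement inequality. Hence every monomial outside $S(\lambda)$ lies in the ideal, and a count of Gelfand--Tsetlin patterns finishes the proof. There is no induction on $\lambda$ and no separate proof of linear independence. Apart from basic highest weight theory, we quote only the Gelfand--Tsetlin dimension formula, the PBW theorem with its commutation relations, and the existence of the braiding.

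The ingredients have the following origins. The plan of applying raising operators to one evident relation, and then counting, is that of \cite{FFL1}. The count in Lemma~\ref{lem:count} is Stanley's transfer map \cite{Sta}, as adapted by Ardila, Bliem and Salazar \cite{ABS}. The map in Lemma~\ref{lem:L} is Jimbo's $L$-operator \cite{Jim}, and taking products with consecutive parameters is the fusion procedure \cite{KRS}. At $q=1$, Lemma~\ref{lem:rel} is a consequence of the one-row case of the higher Capelli identities of Okounkov and Nazarov \cite{Oko,Naz}; see \cite{JLM} for $q$-analogues. We prove these three lemmas directly. What we have not found in the literature is the observation that the Capelli relations are a straightening law for the filtration $\ff$ (Proposition~\ref{prop:str}).

\medskip
Section~\ref{one} sets up the filtration and bounds the size of $S(\lambda)$. The relations are constructed in Section~\ref{two}. In Section~\ref{three} we find their leading terms and deduce Theorems A and C.

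\section{PBW-type filtrations}\label{one}

For quantum groups we follow the conventions of \cite{Jan}.

\subsection{Background}
Put $N=n+1$. We treat two cases together. In the \emph{quantum case}, $U=U_q(\mathfrak{sl}_N)$ over $\CC(q)$, with generators $E_k,F_k,K_k^{\pm1}$ ($1\le k<N$) and coproduct
\[
\Delta(E_k)=E_k\ts1+K_k\ts E_k,\qquad \Delta(F_k)=F_k\ts K_k^{-1}+1\ts F_k,\qquad \Delta(K_k)=K_k\ts K_k.
\]
In the \emph{classical case}, $U=U(\mathfrak{sl}_N)$ over $\CC$, and we read $q=1$ and $K_k=1$. The subalgebras generated by the $E_k$ and by the $F_k$ are $U^+$ and $U^-$. We write $[t]=(q^t-q^{-t})/(q-q^{-1})$, which means $t$ in the classical case.

Let $\ve_1,\dots,\ve_N$ be the standard orthonormal basis of $\ZZ^N$. We write a dominant integral weight as $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$, normalized by $\lambda_N=0$. Let $V$ be the corresponding simple $U$-module (of type 1), with highest weight vector $v$. It is graded, $V=\bigoplus_{\mu\in\ZZ^N}V_\mu$, where $v\in V_\lambda$ and $E_k$, $F_k$ have weights $\pm(\ve_k-\ve_{k+1})$. The element $K_k$ acts on $V_\mu$ by $q^{\mu_k-\mu_{k+1}}$. The weights of $V$ lie below $\lambda$ and are permuted by the symmetric group, so
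\begin{equation}\label{eq:weights}
V_\mu\ne0\quad\Longrightarrow\quad \mu_N\le\lambda_1\ \text{ and }\ \mu_1+\dots+\mu_k\le\lambda_1+\dots+\lambda_k\ \text{ for all }k.
\end{equation}
In both cases (\cite{GT}, \cite[Chapter 5]{Jan}), $\dim V$ is the number of \emph{Gelfand--Tsetlin patterns}, that is, of integer arrays $(g_{ab})_{1\le a\le b\le N}$ with
\begin{equation}\label{eq:GT}
g_{aa}=\lambda_a,\qquad g_{a,b-1}\ge g_{ab}\ge g_{a+1,b}\quad(a<b).
\end{equation}

\subsection{Root vectors}
We identify the positive root $\ve_a-\ve_b=\alpha_a+\dots+\alpha_{b-1}$ with the pair $(a,b)$, $a<b$, and order the set $\Delta_+$ of these pairs lexicographically. The root vectors are defined by
\begin{equation}\label{eq:root}
F_{a,a+1}=F_a,\qquad F_{a,b+1}=F_bF_{ab}-qF_{ab}F_b\quad(a<b).
\end{equation}
Section~\ref{ss:remarks} compares this convention with that of \cite{FFR}. It is convenient to put $F_{aa}=1$.

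We use the PBW theorem in the form given in \cite{Yam}, where the parameter and the root vectors are normalized differently. The ordered monomials $F^\bs=\prod F_{ab}^{s_{ab}}$, $\bs\in\NN^{\Delta_+}$, form a basis of $U^-$, and for $\beta=(a,b)<\beta'=(a',b')$ one has
\begin{equation}\label{eq:comm}
F_{\beta'}F_\beta-q^{-(\beta,\beta')}F_\beta F_{\beta'}=
\begin{cases}
F_{ab'}&\text{if }a'=b,\\
(q^{-1}-q)F_{ab'}F_{a'b}&\text{if }a<a'<b<b',\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $S_q(\n^-)$ be the algebra with generators $x_\beta$ and relations $x_{\beta'}x_\beta=q^{-(\beta,\beta')}x_\beta x_{\beta'}$ for $\beta<\beta'$. Its ordered monomials are denoted $x^\bs$. In the classical case it is $S(\n^-)$.

\subsection{The filtration}
\begin{definition}
A \emph{degree function} is a family of integers $d(a,b)$, $1\le a\le b\le N$, which are zero for $a=b$, positive for $a<b$, and satisfy
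\begin{equation}\label{eq:deg}
d(a,b')+d(a',b)<d(a,b)+d(a',b')\qquad\text{whenever }a<a'\le b<b'.
\end{equation}
\end{definition}

The degrees of \cite{FFR} are $d(a,b)=(b-a)(N+1-b)$. They form a degree function, since the right side of \eqref{eq:deg} exceeds the left side by $(a'-a)(b'-b)$. The inequalities \eqref{eq:deg} are the strict forms of those in \cite{FFFM}; see also \cite{BFF}.

Fix a degree function. The \emph{degree} of a product $F_{a_1b_1}\cdots F_{a_mb_m}$, with factors in any order, is $\sum_pd(a_p,b_p)$. Let $\ff_r\subset U^-$ be the span of the products of degree at most $r$. Clearly $\ff_r\ff_{r'}\subset\ff_{r+r'}$.

\begin{lemma}\label{lem:gr}
Modulo $\ff_{r-1}$, permuting the factors of a product of degree $r$ multiplies it by a power of $q$. Moreover $\gr U^-\cong S_q(\n^-)$, the class of $F^\bs$ corresponding to $x^\bs$.
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, the right side of \eqref{eq:comm} has smaller degree than $F_\beta F_{\beta'}$. This gives the first claim. By induction on $r$, the ordered monomials of degree at most $r$ span $\ff_r$, so they form a basis of it. Thus the classes of the $F_\beta$ satisfy the relations of $S_q(\n^-)$, and their ordered monomials form a basis of $\gr U^-$.
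\end{proof}

The subspaces $\ff_rv$ filter $V$, and $\gr V$ is a cyclic $S_q(\n^-)$-module. Let $I\subset S_q(\n^-)$ be the left ideal annihilating the class of $v$, so that $\gr V\cong S_q(\n^-)/I$.

\subsection{Dyck paths}
\begin{definition}[\cite{FFL1}]
For $i<j$, a \emph{Dyck path from $i$ to $j$} is a sequence in $\Delta_+$ from $(i,i+1)$ to $(j-1,j)$ in which each step increases one of the two coordinates by $1$. The set $S(\lambda)$ consists of the $\bs\in\NN^{\Delta_+}$ such that
\[
\sum_{\beta\in\mathbf{p}}s_\beta\le\lambda_i-\lambda_j\qquad\text{for all $i<j$ and all Dyck paths $\mathbf{p}$ from $i$ to $j$.}
\]
\end{definition}

\begin{lemma}\label{lem:count}
We have $\#S(\lambda)\le\dim V$.
\end{lemma}

\begin{proof}
Given $\bs\in S(\lambda)$, define, by descending induction on $a+b$,
\[
g_{aa}=\lambda_a,\qquad g_{ab}=s_{ab}+\max(g_{a+1,b},\,g_{a,b+1})\quad(a<b),
\]
omitting $g_{a,b+1}$ when $b=N$. The array $g$ determines $\bs$, so it suffices to check \eqref{eq:GT}. All these inequalities are immediate except $\lambda_i\ge g_{i,i+1}$. Start at $(i,i+1)$ and keep moving to a position where the maximum is attained, until a diagonal position $(j,j)$ is reached. The positions visited before $(j,j)$ form a Dyck path $\mathbf p$ from $i$ to $j$, and $g_{i,i+1}=\sum_{\beta\in\mathbf p}s_\beta+\lambda_j\le\lambda_i$.
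\end{proof}

\section{Relations arising from the braiding}\label{two}

\subsection{Recollections on the braiding}
Let $W$ be the vector representation of $U$. It has a basis $e_1,\dots,e_N$, where $e_b$ has weight $\ve_b$, $F_ke_b=\delta_{kb}e_{k+1}$ and $E_ke_b=\delta_{k+1,b}e_k$.

In the quantum case we use \cite[Theorem 7.3]{Jan}. There is a formal sum $\Theta=\sum_{\eta\ge0}\Theta_\eta$ over the non-negative integer combinations of simple roots, with $\Theta_0=1\ts1$ and $\Theta_\eta\in U^-_{-\eta}\ts U^+_\eta$, such that for $M,M'\in\{V,W\}$ the map
\begin{equation}\label{eq:braid}
R_{M,M'}\colon M\ts M'\to M'\ts M,\qquad y\ts z\mapsto q^{-(\mu,\nu)}\,\Theta(z\ts y)\quad(y\in M_\mu,\ z\in M'_\nu),
\end{equation}
is an isomorphism of $U$-modules.

\begin{lemma}\label{lem:L}
In both cases, for every $t\in\ZZ$ there is a $U$-linear map
\[
L(t)\colon W\ts V\to V\ts W,\qquad e_b\ts y\mapsto\sum_{a=1}^NL_{ab}(t)y\ts e_a,
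\]
such that each operator $L_{ab}(t)$ has weight $\ve_b-\ve_a$ and, for $y\in V_\mu$,
\begin{equation}\label{eq:L}
L_{bb}(t)y=[\mu_b-t]\,y,\qquad L_{ab}(t)y=q^{t-\mu_b}F_{ab}\,y\quad(a<b).
\end{equation}
\end{lemma}

\begin{proof}
In the classical case the grading makes $V$ a $\mathfrak{gl}_N$-module, and $F_{ab}$, $a<b$, is the matrix unit $X_{ba}$. Let $L(t)$ be the invariant operator $\bigl(\sum_{a,b}X_{ab}\ts X_{ba}\bigr)-t$ followed by the flip. Then $L_{ab}(t)=X_{ba}-t\delta_{ab}$, as required.

In the quantum case put $R=R_{W,V}$ and $R'=R_{V,W}^{-1}$. Both maps preserve weights, and by \eqref{eq:braid} they are triangular in opposite directions:
\[
R(e_b\ts y)=q^{-\mu_b}\sum_{a\le b}\theta_{ab}\,y\ts e_a,\qquad
R'(e_b\ts y)\in q^{\mu_b}y\ts e_b+\sum_{a>b}V\ts e_a,
\]
for certain operators $\theta_{ab}$ with $\theta_{bb}=1$. We have $F_b(e_b\ts y)=q^{\mu_{b+1}-\mu_b}e_{b+1}\ts y+e_b\ts F_by$. Comparing the coefficients of $e_a$, $a\le b$, in $RF_b(e_b\ts y)=F_bR(e_b\ts y)$ therefore gives
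\[
\theta_{a,b+1}+q\,\theta_{ab}F_b=q^{-\delta_{ab}}F_b\,\theta_{ab}.
\]
So $\theta_{a,a+1}=(q^{-1}-q)F_a$, and then $\theta_{ab}=(q^{-1}-q)F_{ab}$ for all $a<b$ by \eqref{eq:root}. Now take $L(t)=(q^{-t}R'-q^tR)/(q-q^{-1})$.
\end{proof}

\subsection{The relations}
For $\ba,\bc\in\{1,\dots,N\}^m$ put $e_\bc=e_{c_1}\ts\cdots\ts e_{c_m}$ and
\[
L_{\ba,\bc}=L_{a_1c_1}(m-1)\,L_{a_2c_2}(m-2)\cdots L_{a_mc_m}(0).
\]

\begin{lemma}\label{lem:rel}
Let $m>\lambda_1$ and $\ba,\bb\in\{1,\dots,N\}^m$. Then there is a relation
\begin{equation}\label{eq:rel}
\sum_{\bc}\gamma_\bc\,L_{\ba,\bc}\,v=0,
\end{equation}
where $\bc$ runs over the rearrangements of $\bb$, all $\gamma_\bc$ lie in $\NN[q,q^{-1}]$, and $\gamma_\bb\ne0$.
\end{lemma}

\begin{proof}
Moving $V$ to the left by $L(0),L(1),\dots,L(m-1)$ in turn gives a $U$-linear map
\[
T\colon W^{\ts m}\ts V\to V\ts W^{\ts m},\qquad e_\bc\ts y\mapsto\sum_{\ba'}L_{\ba',\bc}\,y\ts e_{\ba'}.
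\]
We claim that $T(e_N^{\ts m}\ts v)=0$. Let $V^t$ be the sum of the $V_\mu$ with $\mu_N=t$. Then $L_{aN}(t)V^t\subset V^{t+1}$ for every $a$: for $a<N$ this holds by weight, and $L_{NN}(t)$ vanishes on $V^t$. Since $v\in V^0$, and $V^m=0$ by \eqref{eq:weights}, the claim follows.

As $E_k(w\ts v)=E_kw\ts v$ for $w\in W^{\ts m}$, we get $T(ue_N^{\ts m}\ts v)=0$ for all $u\in U^+$. Take
\[
u=\prod_{p=1}^m\bigl(E_{b_p}E_{b_p+1}\cdots E_{N-1}\bigr).
\]
By weight, $ue_N^{\ts m}=\sum_\bc\gamma_\bc e_\bc$, summed over the rearrangements of $\bb$. The generator $E_k$ acts on a basis tensor by changing one factor $e_{k+1}$ into $e_k$ in all possible ways, with powers of $q$ as coefficients. Hence $\gamma_\bc\in\NN[q,q^{-1}]$. Letting the $p$-th bracket of $u$ act on the $p$-th factor, for each $p$, contributes a power of $q$ to $\gamma_\bb$, so $\gamma_\bb\neq0$. Finally, the left side of \eqref{eq:rel} is the coefficient of $e_\ba$ in $T(ue_N^{\ts m}\ts v)$.
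\end{proof}

\begin{example}
Let $N=4$, $\lambda=(1,1,0,0)$, $\ba=(1,2)$ and $\bb=(3,4)$. Then $E_3(e_4\ts e_4)=e_3\ts e_4+q^{-1}e_4\ts e_3$, and \eqref{eq:rel} reads
\[
qF_{13}F_{24}\,v+F_{14}F_{23}\,v=0.
\]
With the degrees of \cite{FFR} the two products have degrees $6$ and $5$, so $x_{13}x_{24}\in I$.
\end{example}

\section{Straightening in type \texorpdfstring{$A_n$}{An}}\label{three}

\subsection{The straightening law}
\begin{proposition}\label{prop:str}
Let $\bs\in\NN^{\Delta_+}$ be supported on a Dyck path from $i$ to $j$, and suppose that $m=\sum_\beta s_\beta>\lambda_i-\lambda_j$. If $F^\bs$ has degree $r$, then $F^\bs v\in\ff_{r-1}v$. In other words, $x^\bs\in I$.
\end{proposition}

\begin{proof}
Under the generators with indices $i\le k<j$, the vector $v$ generates the simple module of type $A_{j-i}$ with highest weight $(\lambda_i-\lambda_j,\dots,\lambda_{j-1}-\lambda_j,0)$. The root vectors of this smaller algebra are the $F_{ab}$ with $i\le a<b\le j$, and $d$ restricts to a degree function for it. So we may assume that $i=1$ and $j=N$, and then $m>\lambda_1$.

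Write $F^\bs=F_{a_1b_1}\cdots F_{a_mb_m}$. Since the roots lie on a Dyck path,
\[
a_1\le\dots\le a_m,\qquad b_1\le\dots\le b_m.
\]
We examine the terms of \eqref{eq:rel} for these $\ba$ and $\bb$.

Suppose first that $c_p<a_p$ for some $p$. The factors of $L_{\ba,\bc}$ in positions $p,\dots,m$ send $v$ to a vector of weight $\lambda+\sum_{l\ge p}(\ve_{c_l}-\ve_{a_l})$. All $a_l$ in this sum exceed $c_p$, so the first $c_p$ coordinates of this weight have a larger sum than those of $\lambda$. By \eqref{eq:weights}, $L_{\ba,\bc}v=0$.

Suppose now that $a_p\le c_p$ for all $p$. By \eqref{eq:L}, $L_{\ba,\bc}v$ is a scalar multiple of $F_{\ba,\bc}v$, where
\[
F_{\ba,\bc}=F_{a_1c_1}\cdots F_{a_mc_m}.
\]
Sort $\bc$ into $\bb$ by repeatedly exchanging adjacent entries with $c_p>c_{p+1}$. At each step
\[
a_p\le a_{p+1}\le c_{p+1}<c_p,
\]
so the inequalities $a_l\le c_l$ are preserved. If $a_p<a_{p+1}$, the step strictly increases the degree of $F_{\ba,\bc}$, by \eqref{eq:deg}. If $a_p=a_{p+1}$, it only permutes the pairs $(a_l,c_l)$. Consequently, either $F_{\ba,\bc}\in\ff_{r-1}$, or the pairs $(a_l,c_l)$ are a permutation of the pairs $(a_l,b_l)$. In the latter case $a_l<c_l$ for all $l$, so by \eqref{eq:L} and Lemma~\ref{lem:gr} there is an integer $z_\bc$ with
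\[
L_{\ba,\bc}\,v\equiv q^{z_\bc}F^\bs v\pmod{\ff_{r-1}v}.
\]

Thus \eqref{eq:rel} gives $\bigl(\sum\gamma_\bc q^{z_\bc}\bigr)F^\bs v\in\ff_{r-1}v$, the sum being over the $\bc$ of this last kind. The sum is non-zero, because its terms lie in $\NN[q,q^{-1}]$ and the term with $\bc=\bb$ is non-zero.
\end{proof}

\subsection{Main theorem}
For $d(a,b)=(b-a)(N+1-b)$, the following statement is Theorem A in the classical case and Theorem C in the quantum case.

\begin{theorem}\label{thm:main}
For every degree function and every dominant integral weight $\lambda$, the ideal $I$ is spanned by the monomials $x^\bs$ with $\bs\notin S(\lambda)$. The classes of the vectors $F^\bs v$, $\bs\in S(\lambda)$, form a basis of $\gr V$.
\end{theorem}

\begin{proof}
Let $J\subset S_q(\n^-)$ be the span of the $x^\bs$ with $\bs\notin S(\lambda)$. Such an $\bs$ violates the inequality of some Dyck path. Let $\bs'$ agree with $\bs$ on this path and vanish elsewhere. Then $x^{\bs'}\in I$ by Proposition~\ref{prop:str}, and $x^\bs$ is a power of $q$ times $x^{\bs-\bs'}x^{\bs'}$. Hence $J\subset I$. By Lemma~\ref{lem:count},
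\[
\dim V=\dim S_q(\n^-)/I\ \le\ \dim S_q(\n^-)/J=\#S(\lambda)\ \le\ \dim V.
\]
Therefore $I=J$, which proves both assertions.
\end{proof}

\subsection{Remarks}\label{ss:remarks}
\subsubsection*{Conventions}
The root vectors of \cite{FFR} are Lusztig's, for a reduced expression of $w_0$ adapted to the equioriented quiver. Up to commutations, and depending on the direction of the arrows, this expression is $(s_1\cdots s_n)(s_1\cdots s_{n-1})\cdots(s_1)$ or its image under $k\mapsto N-k$. The first gives the vectors \eqref{eq:root}. The second gives $(-q)^{b-a-1}\overline{F_{ab}}$, where the bar is the $\CC$-algebra involution of $U^-$ that fixes the $F_k$ and inverts $q$. The annihilator of $v$ in $U^-$ is the left ideal generated by the $F_k^{\lambda_k-\lambda_{k+1}+1}$, so $uv\mapsto\overline uv$ is a semilinear bijection of $V$. It carries Theorem~\ref{thm:main} from one family of root vectors to the other. Rescaling the root vectors changes neither the filtration nor the theorem, and by Lemma~\ref{lem:gr} the same is true of reordering the factors of $F^\bs$.

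\subsubsection*{Specialization}
Vectors that are independent at $q=1$ are independent over $\CC(q)$, so specialization gives $\dim\ff_rV_q(\lambda)\ge\dim\ff_rV(\lambda)$. To deduce Theorem C from Theorem A one also needs the opposite inequality. This amounts to lifting relations from $q=1$ without raising their degree, a point that the specialization argument in \cite[Section 4.2]{FFR} does not spell out. Nor does the tensor product argument carry over as it stands, since $\Delta(F_{13})$ contains the term $(q^{-1}-q)F_2\ts F_1K_2^{-1}$ and $d(1,2)+d(2,3)>d(1,3)$. Neither difficulty arises above, because \eqref{eq:rel} holds over $\CC(q)$ from the start.

\end{document}
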